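\documentclass[11pt, reqno]{amsart}
\usepackage{amssymb}
\usepackage[margin=1.1in]{geometry}

\numberwithin{equation}{section}
\newtheorem{Thm}[subsection]{Theorem}
\newtheorem{Prop}[subsection]{Proposition}
\newtheorem{Lem}[subsection]{Lemma}
\theoremstyle{definition}
\newtheorem{Def}[subsection]{Definition}
\newtheorem{Exa}[subsection]{Example}
\newtheorem{Rmk}[subsection]{Remark}
\newcommand{\uG}{\underline{G}}

\begin{document}

\title[Smooth integral models and local densities]
{A short construction of smooth integral models and a direct proof of the local density formula}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Cho's theorem, which constructs the smooth integral model of a
quadratic, hermitian or quaternionic lattice in any residue characteristic and expresses the
local density through its special fiber. The model is the zero scheme of $x+x^*+x^*x$ on the
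largest non-unital algebra of endomorphisms in which every norm $x^*x$ is a trace $z+z^*$.
Beyond linear algebra, the proof uses only the Jacobian criterion and Hensel's lemma. It also
gives a level from which the sequence defining the local density is constant. As a complement,
we give a closed formula for the algebra in the quadratic case.
\end{abstract}

\maketitle

\section{Introduction}
\subsection{Introduction}
To classify the definite quadratic or hermitian lattices in a genus, one needs to know when a
list of classes is complete. The mass of the genus provides the test, and the
Smith--Minkowski--Siegel formula reduces the mass to local densities.

Let $(L,h)$ be such a lattice over the ring of integers $A$ of a local field, with uniformizer
$\pi$ and residue field $\kappa$ of order $q$. Let $\uG'$ be its isometry group scheme and $G$ the
generic fiber of $\uG'$. The local density is
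\begin{equation}\label{density}
\beta_L=\frac{1}{[G:G^o]}\lim_{k\to\infty}q^{-k\dim G}\,\#\uG'(A/\pi^kA).
\end{equation}
The limit is hard to evaluate because $\uG'$ is usually not smooth. Gan and Yu \cite{GY} replaced
$\uG'$ by the \emph{smooth integral model}: the smooth affine group scheme $\uG$ over $A$ with
generic fiber $G$ such that $\uG(R)=\uG'(R)$ for every \'etale $A$-algebra $R$.

They constructed $\uG$ explicitly in odd residue characteristic. Cho treated quadratic and ramified
hermitian lattices over unramified extensions of $\mathbb Z_2$ in \cite{C1}, \cite{C2}. In
\cite[Theorems 3.22 and 4.3]{C3} he gave one construction, and one density formula, for all types
of lattices and all residue characteristics. Recently Cho, Lee and Lee \cite{CLL} took these two
theorems as their starting point and evaluated every factor of the formula for dyadic quadratic
lattices.

In this paper we give a simpler proof of the two theorems. Let $M'$ be the endomorphism ring of $L$
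and $H'$ the lattice of hermitian forms on $L$. Write $x^*$ for the adjoint of $x$, put
$\psi(x)=x+x^*$, and identify forms with self-adjoint operators by means of $h$. Call an
$A$-submodule $P\subset M'$ \emph{admissible} if it is closed under products and adjoints and
$x^*x\in\psi(P)$ for all $x\in P$.

\begin{Thm}[Propositions \ref{largest} and \ref{tower}, Theorems \ref{model} and \ref{count}]
\label{main}\leavevmode
\begin{enumerate}
\item There is a largest admissible submodule $T$, and it has finite index in $M'$. The modules $T$
and $H=\psi(T)$ are the lattices $\widetilde T(A)$ and $\widetilde H(A)$ of \cite{C3}.
\item The zero scheme of $f:T\to H$, $f(x)=x+x^*+x^*x$, is the smooth integral model $\uG$, the
point $x$ corresponding to the isometry $1+x$.
\item Let $\tilde G$ be the special fiber of $\uG$ and put $q^N=[H':H]/[M':T]$. Then
\[
\beta_L=\frac{1}{[G:G^o]}\,q^N\cdot q^{-\dim G}\cdot\#\tilde G(\kappa).
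\]
The sequence in \eqref{density} is constant as soon as $\pi^kH'\subset\pi H$.
\end{enumerate}
\end{Thm}

The proof removes three layers of the argument in \cite{C3}.
\begin{itemize}
\item There, $\widetilde T$ is the end of a tower of functors, and at each level the values on
\'etale algebras are controlled by Galois descent. Here, one lattice is defined by maximality.
Unramified isometries are handled in a single step, by squaring a basis.
\item There, one builds the unit group scheme of $1+\widetilde T$, lets it act on a scheme of forms,
and proves that the orbit map is smooth fiber by fiber. Here, smoothness follows from the identity
$df_x(z+xz)=\psi(z)$, valid at every zero $x$ of $f$.
\item There, the density formula rests on the comparison of volume forms in \cite[Section 3]{GY}.
Here, we count the solutions modulo $\pi^k$ directly.
\end{itemize}
We use neither Jordan splittings nor the general existence theorem for smoothenings. The hypothesis
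$(L^\#)^\#=L$ of \cite[Assumption 2.2]{C3} need not be assumed.

Section 2 fixes notation and Section 3 constructs $\uG$. Section 4 compares the construction with
Cho's and proves the density formula, which completes the proof of Theorem \ref{main}. Section 5 is
not needed for that proof. It gives a closed formula for $T$ in the quadratic case, with an example.

\subsection{Acknowledgement of sources}
Theorem \ref{main} is due to Cho, except for the description of $T$ by maximality and the last
sentence. The condition $x^*x\in\psi(P)$, the identities used in Lemma \ref{ideal}, the idea of
scaling to get full rank, and the use of $x^*x=-\psi(x)$ for an isometry $1+x$ all come from
\cite{C3}. The computation of the differential goes back to \cite{GY}. Correcting an approximate
isometry by Hensel's lemma is classical and is often credited to Kneser. For the smoothness of
isometry groups of unimodular forms see the appendix of \cite{BF}, and for unitary groups of
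non-unital rings with involution see \cite{V}. Section 5 was suggested by the formula for the Lie
algebra of $\uG$ in \cite{CLL}, and its rank reduction resembles their factorization of isometries.

\section{Notations}
\subsection{Lattices}
Let $F$ be a non-Archimedean local field of residue characteristic $p$, with $A,\pi,\kappa,q$ as
above. Let $(K,\sigma)$ be one of the following:
\begin{itemize}
\item $F$ with the identity, where $\operatorname{char}F\ne2$;
\item a separable quadratic extension of $F$, or $F\oplus F$, with its nontrivial $F$-automorphism;
\item the quaternion division algebra over $F$ with its standard involution.
\end{itemize}
Let $B$ be the maximal order of $K$, let $L\neq0$ be a free right $B$-module of finite rank, and put
$V=L\otimes_AF$. Fix $\epsilon=\pm1$ and a nondegenerate hermitian form $h:V\times V\to K$, so that
$h(va,wb)=\sigma(a)h(v,w)b$ and $h(w,v)=\epsilon\sigma(h(v,w))$. For an $A$-module $X$ and a
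commutative $A$-algebra $R$, we write $X_R=X\otimes_AR$.

\subsection{Forms as operators}
Put $E=\operatorname{End}_K(V)$ and $M'=\operatorname{End}_B(L)$. The rule $h(xv,w)=h(v,x^*w)$
defines an $F$-linear involution of $E$. We identify $s=s^*\in E$ with the hermitian form $h(v,sw)$.
Thus $h$ is $1$, and the form $h(xv,xw)$ is $x^*x$. Put $\psi(x)=x+x^*$ and $W=\psi(E)$. There is an
element
\begin{equation}\label{t}
t\in E\quad\text{with}\quad t+t^*=1.
\end{equation}
Indeed, take $t=1/2$ if $\operatorname{char}F\ne2$, and a scalar of trace $1$ if $K/F$ is quadratic.
In these cases $s=\psi(ts)$ whenever $s=s^*$, so $W$ is the space of all hermitian forms. For
quaternions in characteristic $2$, all hermitian forms, including $h$, are understood to be
trace-valued, that is, to lie in $W$. This convention is implicit in \cite{C3}, where $\psi$ is used
as a surjection onto the space of forms (see the proof of Lemma 3.7 there).

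\subsection{The naive model}
Let $H'\subset W$ be the lattice of forms that are $B$-valued on $L\times L$, and assume $h\in H'$.
For dyadic quadratic lattices one may instead take the forms whose quadratic form is $A$-valued on
$L$. Our proof covers both conventions. It uses only that $H'$ is a lattice in $W$ containing $m^*m$
for all $m\in M'$, and hence containing $\psi(M')$.

Let $\uG'(R)=\operatorname{Aut}_{B_R}(L_R,h)$. If $R$ is flat over $A$, this is the group of
$g\in(M'_R)^\times$ with $g^*g=1$ in $E_R$. For $k\ge1$, the inverse image of $\uG'(A/\pi^kA)$ in
$M'$ is
\begin{equation}\label{U}
U_k=\{m\in (M')^\times: m^*m\in1+\pi^kH'\}.
\end{equation}

\section{Smooth integral model}
We shall use the following expansion, in which $x_i\in E$ and the $r_i$ are scalars:
\begin{equation}\label{polar}
\Big(\sum_i r_ix_i\Big)^*\Big(\sum_i r_ix_i\Big)
=\sum_i r_i^2\,x_i^*x_i+\sum_{i<j}r_ir_j\,\psi(x_i^*x_j).
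\end{equation}

\subsection{Constructions of $T$ and $H$}
By a \emph{$*$-algebra} we mean an $A$-submodule $P\subset M'$ closed under products and adjoints.
It need not contain $1$. Put
\[
P^\flat=\{x\in P: x^*x\in\psi(P)\},
\]
so that $P$ is admissible when $P^\flat=P$. The largest $*$-algebra is $T^0=M'\cap (M')^*$, which is
a lattice in $E$.

\begin{Lem}\label{ideal}
The set $P^\flat$ is an $A$-submodule and a right ideal of $P$. In particular, $P$ is admissible if
it is generated as an algebra by elements of $P^\flat$.
\end{Lem}
\begin{proof}
It is a submodule by \eqref{polar}. If $x^*x=\psi(z)$, then $(xy)^*(xy)=\psi(y^*zy)$.
\end{proof}

\begin{Def}
Let $T$ be the $*$-algebra generated by all admissible $*$-algebras, and let $H=\psi(T)$. Note that
$H\subset T$ and $H\subset H'$.
\end{Def}

\begin{Prop}\label{largest}
The algebra $T$ is admissible. It is a lattice in $E$, and hence $H$ is a lattice in $W$.
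\end{Prop}
\begin{proof}
The generators of $T$ lie in $T^\flat$, so Lemma \ref{ideal} applies. With $t$ as in \eqref{t},
choose a nonzero $c\in A$ such that $ct\in T^0$. For $x\in T^0$ we have
$(cx)^*(cx)=\psi\big(c\,x^*(ct)x\big)$. Thus $cT^0$ is admissible, and $cT^0\subset T\subset T^0$.
\end{proof}

\begin{Prop}\label{points}
If $R$ is a finite \'etale $A$-algebra and $g\in\uG'(R)$, then $g-1\in T_R$.
\end{Prop}
\begin{proof}
Choose an $A$-basis $(r_i)$ of $R$ and write $x=g-1=\sum r_ix_i$. Since $g$ and $g^*=g^{-1}$ lie in
$M'_R$, all $x_i$ and $x_i^*$ lie in $M'$. It suffices to show that the $*$-algebra $P$ they generate
is admissible. If $p\ne2$ this is clear, because $y^*y=\psi(y^*y/2)$.

Let $p=2$. From $g^*g=gg^*=1$ we get $x^*x=xx^*=-\psi(x)\in\psi(P)_R$. By \eqref{polar},
\[
\sum r_i^2\,x_i^*x_i\in\psi(P)_R,\qquad \sum r_i^2\,x_ix_i^*\in\psi(P)_R.
\]
Squaring is a ring automorphism of $\kappa$ and of $R/\pi R$, which is a product of finite fields.
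So $(r_i^2)$ is again a basis modulo $\pi$, and hence an $A$-basis of $R$. Comparing coefficients
gives $x_i,x_i^*\in P^\flat$, and Lemma \ref{ideal} applies.
\end{proof}

\subsection{Construction of $\uG$}
Since $T$ is admissible, we have a map
\[
f:T\longrightarrow H,\qquad f(x)=\psi(x)+x^*x=(1+x)^*(1+x)-1.
\]
By \eqref{polar}, it is given in bases of $T$ and $H$ by polynomials with coefficients in $A$. It is
therefore a morphism of affine spaces over $A$. Let $\uG$ be its zero scheme:
\[
\uG(R)=\{x\in T_R: f(x)=0\text{ in }H_R\}.
\]
As $T_F=E$, the map $x\mapsto1+x$ identifies the generic fiber of $\uG$ with $G$.

\begin{Thm}\label{model}
The differential of $f$ is surjective at every point of $\uG$. The scheme $\uG$ is a smooth affine
group scheme over $A$ of relative dimension $d=\dim_FE-\dim_FW$, with generic fiber $G$. For every
\'etale $A$-algebra $R$, the map $x\mapsto 1+x$ identifies $\uG(R)$ with $\uG'(R)$.
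\end{Thm}
\begin{proof}
The polynomial identity $f(x+y)=f(x)+\psi(y+x^*y)+y^*y$ gives
\[
df_x(y)=\psi(y+x^*y)\qquad(x,y\in T_R)
\]
for every $A$-algebra $R$. Let $x\in\uG(R)$. Applying the map $H_R\to T_R$ to $f(x)=0$ gives
$x+x^*+x^*x=0$ in the ring $T_R$. Hence, for all $z\in T_R$,
\[
df_x(z+xz)=\psi\big(z+(x+x^*+x^*x)z\big)=\psi(z).
\]
The map $\psi:T_R\to H_R$ is surjective by the definition of $H$, so $df_x$ is surjective. By the
Jacobian criterion, $\uG$ is smooth of relative dimension $d$. In particular $d=\dim G$.

In the coordinate $x$, the product and inverse of $G$ are $x+y+xy$ and $x^*$, and both are defined
over $A$ on $T$. The powers of $\uG$ are flat, so an equation holds on them as soon as it holds on
their generic fibers. Hence these two operations preserve $\uG$ and make it a group scheme with
identity $0$.

Since $A$ is henselian, an \'etale $A$-algebra is the product of a finite \'etale algebra and an
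$F$-algebra \cite[Tag 04GG]{St}. On $F$-algebras, both $\uG$ and $\uG'$ agree with $G$. Let $R$ be
finite \'etale. If $x\in\uG(R)$, then $1+x$ and its inverse $1+x^*$ lie in $M'_R$, so
$1+x\in\uG'(R)$. Conversely, if $g\in\uG'(R)$, then $g-1\in T_R$ by Proposition \ref{points}, and
$f(g-1)=0$ because $H_R\subset E_R$.
\end{proof}

\begin{Rmk}
These properties determine $\uG$ (cf.\ \cite[Proposition 3.7]{GY}). Indeed, the special fiber of a
smooth affine model is reduced, and its closed points lift to points over finite \'etale algebras.
So its coordinate ring consists of the regular functions on $G$ that are integral at all points of
the model over such algebras.
\end{Rmk}

\section{Applications}
\subsection{Comparison with Cho's construction}
Let $L^\#=\{v\in V:h(v,L)\subset B\}$. In our notation, the construction of \cite{C3} starts from
$\{x\in M':xL^\#\subset L^\#\}$ and iterates
\[
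T^{m+1}=\{x\in T^m: x^*x\in\psi(T^m)\text{ and }xx^*\in\psi(T^m)\}.
\]
Its stable value is called $\widetilde T(A)$, and $\widetilde H(A)=\psi(\widetilde T(A))$.

\begin{Prop}\label{tower}
This sequence starts from $T^0=M'\cap(M')^*$, and $T^m=T$ for large $m$. Hence $\widetilde T(A)=T$
and $\widetilde H(A)=H$.
\end{Prop}
\begin{proof}
If $(v_i)$ is a $B$-basis of $L$, its dual basis for $h$ is a $B$-basis of $L^\#$, and the dual of
that basis is $(\epsilon v_i)$. Thus $(L^\#)^\#=L$, so $xL^\#\subset L^\#$ is equivalent to
$x^*L\subset L$. This proves the first claim.

If $T^m$ is a $*$-algebra containing $T$, then so is $T^{m+1}=(T^m)^\flat\cap((T^m)^\flat)^*$, by
Lemma \ref{ideal} and the admissibility of $T$. Since $T^0/T$ is finite, the sequence becomes
constant. Its stable value is admissible, and so equals $T$.
\end{proof}

The group scheme of \cite{C3} is the locus $f=0$ among the units of the monoid scheme $1+T$. Every
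zero of $f$ is a unit by Theorem \ref{model}, so it is our $\uG$.

\subsection{The local density formula}
We use Hensel's lemma in the following form. Suppose that a polynomial map $\Phi:A^r\to A^r$ with
coefficients in $A$ has invertible Jacobian modulo $\pi$ at $x_0$. Then $\Phi$ is an isometric
bijection from $x_0+\pi A^r$ onto $\Phi(x_0)+\pi A^r$. In particular, it preserves Haar measure there.

\begin{Thm}\label{count}
Put $q^N=[H':H]/[M':T]$. If $\pi^kH'\subset\pi H$, then
\[
q^{-k\dim G}\,\#\uG'(A/\pi^kA)=q^N\cdot q^{-\dim G}\cdot\#\tilde G(\kappa).
\]
Consequently $\beta_L=[G:G^o]^{-1}\,q^N\cdot q^{-\dim G}\cdot\#\tilde G(\kappa)$.
\end{Thm}
\begin{proof}
Normalize the Haar measures on $E$, $W$ and $F$ so that $T$, $H$ and $A$ have volume $1$. We compute
the volume of $S=\{x\in T:f(x)\in\pi^kH'\}$ in two ways.

The set $S$ lies in $f^{-1}(\pi H)$, which is a union of $\#\tilde G(\kappa)$ cosets $x_0+\pi T$. For
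each coset, Theorem \ref{model} lets us choose a linear map $\ell:T\to A^d$ such that $(f,\ell)$ has
invertible Jacobian modulo $\pi$ at $x_0$. We get a measure-preserving bijection
\begin{equation}\label{hensel}
(f,\ell):x_0+\pi T\longrightarrow\pi H\times(\ell(x_0)+\pi A^d).
\end{equation}
Therefore
\[
\operatorname{vol}(S)=\#\tilde G(\kappa)\cdot q^{-d}\operatorname{vol}(\pi^kH')
=\#\tilde G(\kappa)\cdot q^{-d}\cdot q^{-k\dim W}[H':H].
\]

Next we show that $1+S$ is the set $U_k$ of \eqref{U}. If $m\in1+S$, then $m^*\in M'$ and
$m^*m\in1+\pi M'$. So $m$ is a unit of $M'$, and $m\in U_k$. Conversely, let $m\in U_k$. By
\eqref{hensel} with $x_0=0$, there is $u\in1+\pi T$ with $u^*u=m^*m$. Then
$mu^{-1}\in\uG'(A)\subset1+T$. Since $1+T$ is closed under products, $m\in1+T$, and so $m\in1+S$.
Therefore
\[
\operatorname{vol}(S)=\#\uG'(A/\pi^kA)\cdot\operatorname{vol}(\pi^kM')
=\#\uG'(A/\pi^kA)\cdot q^{-k\dim E}[M':T].
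\]
Equating the two expressions and using $\dim E-\dim W=d=\dim G$ proves the theorem.
\end{proof}

\section{A recipe for computing $T$ and an example}
For quadratic lattices, maximality also determines $T$ without any iteration. Let $K=F$ and
$\epsilon=1$. Scaling $h$ does not change $T$, so we assume $h(L,L)\subset A$. Following
\cite[Section 5.9]{C3}, consider the sublattices
\[
B_i=\{v\in L: h(v,L)\subset\pi^iA,\ h(v,v)\in2\pi^iA\}\qquad(i\ge0).
\]
Write $a\otimes b$ for the operator $v\mapsto h(b,v)a$. Its adjoint is $b\otimes a$, and
$x(a\otimes b)y=xa\otimes y^*b$.

\begin{Prop}\label{closed}
We have $T=\sum_{i\ge0}\pi^{-i}B_i\otimes B_i$.
\end{Prop}
\begin{proof}
For any submodule $X\subset B_i$, the module $\pi^{-i}X\otimes X$ is a $*$-algebra. It is admissible
by Lemma \ref{ideal}, since $x=\pi^{-i}a\otimes b$ satisfies
\[
x^*x=\frac{h(a,a)}{2\pi^i}\,\psi(\pi^{-i}b\otimes b).
\]
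So $T$ contains the sum.

Conversely, we show that every admissible $P$ lies in the sum, by induction on the rank of $X=PL$.
We may assume $P\neq0$. Let $\pi^iA$ be the ideal generated by $h(X,L)$. If $x,z\in P$ satisfy
$x^*x=\psi(z)$ and $v\in L$, then $h(xv,xv)=2h(v,zv)\in2\pi^iA$. Hence $X\subset B_i$. Put
$J=\pi^{-i}X\otimes X$. Then $PJ+JP\subset J$, so $Q=P+J$ is a $*$-algebra. It is admissible by Lemma
\ref{ideal}, and $QL=X$.

Choose $a\in X$ and $w\in L$ with $h(a,w)=\pi^i$, and let $\rho$ be the idempotent
$\pi^{-i}a\otimes w$. For $y\in Q$ we have $\rho y=\pi^{-i}a\otimes y^*w\in J$. Taking adjoints gives
$Q\rho^*\subset J$. Hence
\[
\theta(y):=(1-\rho)\,y\,(1-\rho^*)\in y+J\qquad(y\in Q).
\]
The map $\theta$ commutes with $*$ and projects $Q$ onto the $*$-algebra
$P'=\{y\in Q:\rho y=y\rho^*=0\}$. If $y\in P'$ and $y^*y=\psi(z)$ with $z\in Q$, then
$y^*y=\theta(y^*y)=\psi(\theta z)$. So $P'$ is admissible. Finally $P\subset P'+J$, and
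$P'L\subset X\cap\ker\rho$ has smaller rank than $X$ because $\rho a=a\neq0$.
\end{proof}

\begin{Rmk}
Since $\theta$ commutes with $*$, the same induction applies to skew elements. It gives
$\operatorname{Lie}\uG=T\cap\ker\psi=\sum_{i\geq 0}\pi^{-i}\bigwedge^2B_i$, which is
\cite[Proposition 6.2]{CLL}.
\end{Rmk}

\begin{Exa}
Let $2A=\pi^eA$ with $e\ge1$, and put $e'=\lceil e/2\rceil$. Let $L=L'\perp Au$, where $L'$ is even
unimodular of rank $2r$ and $h(u,u)$ is a unit. Then
\[
B_i=\pi^iL'\oplus\pi^{\max(i,\lceil(e+i)/2\rceil)}Au,
\qquad\text{so}\qquad
T=\begin{pmatrix}A&\pi^{e'}A\\ \pi^{e'}A&2A\end{pmatrix}
\]
in blocks of sizes $2r$ and $1$. The Gram matrices of the forms in $H$ are the matrices $Y+{}^tY$
with $Y$ of this shape. Take for $H'$ the symmetric matrices over $A$. Then $[M':T]=q^{4re'+e}$ and
$[H':H]=q^{2re+2re'+2e}$, so $N=2r(e-e')+e$. This agrees with the case $s=e$ of
\cite[Lemma 5.2]{C3}.

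For $r=0$ we have $T=2A$, $H=4A$ and $f(2a)=4(a+a^2)$, so $\uG$ is the constant group of order $2$.
Theorem \ref{count} says that $m^2\equiv1\pmod{\pi^k}$ has $2q^e$ solutions for $k\ge2e+1$. For
$k=2e$ it has only $q^e$, so the bound on $k$ is sharp in this case.
\end{Exa}

\end{document}
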